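# Entanglement of arbitrary subsystems of free fermions on Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the ground-state entanglement entropy of every subsystem of free fermions on the Hamming graph $H(d,q)$. For fillings bounded away from $0$ and $1$, the entropy is of order $d^{-1/2}$ times the fractional perimeter of the subsystem, with constants that depend neither on $d$ nor on the subsystem. The suppression of the area law known for Hamming subgraphs therefore occurs for all shapes, and the two exponents found for subgraphs are the extreme ones. We also obtain the order of the minimal entropy at each volume. The upper bound comes from an inequality that holds for free fermions on any connected graph. For disjoint subgraphs, we derive the exact scaling function of the entropy, which proves two conjectures of Parez, Bernard, Crampé and Vinet, and we find the exact decay of the mutual information for $q\geqslant3$. Finally, we exhibit distant regions whose mutual information is as large as their entropy.

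## I. Introduction

The way entanglement grows with the size of a region is a basic characteristic of a many-body ground state [1,2]. For free fermions on cubic lattices, a Fermi surface enhances the area law by a logarithmic factor [3–5]. Much less is known on graphs whose degree grows with the size of the system.

We denote by $S(\mathcal A)$ the von Neumann entropy of the ground state reduced to a set of vertices $\mathcal A$. Correlations among disjoint sets are measured by the mutual and tripartite information,

$$
\begin{aligned}
I_2(\mathcal A_1:\mathcal A_2)&=S(\mathcal A_1)+S(\mathcal A_2)-S(\mathcal A_1\cup\mathcal A_2),\\
I_3(\mathcal A_1:\mathcal A_2:\mathcal A_3)&=I_2(\mathcal A_1:\mathcal A_2)+I_2(\mathcal A_1:\mathcal A_3)-I_2(\mathcal A_1:\mathcal A_2\cup\mathcal A_3).
\end{aligned}\tag{1}
$$

The entropy has been computed for highly symmetric regions of Hamming graphs [6], Johnson graphs [7] and folded cubes [8]. Parez, Bernard, Crampé and Vinet [9] treated $n$ disjoint Hamming subgraphs of $H(d,q)$ at distance $r$. They found $S\sim|\partial\mathcal A|(\log|\partial\mathcal A|)^{-a}$, where $|\partial\mathcal A|$ counts the boundary edges. The exponent $a=1/2$ was derived for fixed $r$, and $a=1$ was observed numerically for $r\propto d$. They also conjectured a scaling form with two fitted constants. These calculations use the symmetry of the region to diagonalize or block-diagonalize the chopped correlation matrix.

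For general regions one must rely on inequalities. The particle-number variance bounds the entropy from below, while the corresponding upper bounds carry an extra logarithm [4,10]. Recently, Cheng *et al.* [11] bounded the entropy on any graph by the rank of the hopping across the cut, times a logarithm of the inverse gap. For a Hamming subgraph this rank equals the volume, so the bound does not improve on $S\leqslant|\mathcal A|\log2$.

In this paper, we find the order of the entropy of all subsets of $H(d,q)$. If $f$ is the indicator function of $\mathcal A$ and $\Delta$ is the graph Laplacian, our main result is

$$
S(\mathcal A)\asymp d^{-1/2}\,\langle f|\Delta^{1/2}|f\rangle ,\tag{2}
$$

where $\asymp$ means equality up to factors that are bounded uniformly in $d$ and $\mathcal A$. No symmetry or regularity of $\mathcal A$ is assumed.

Section II introduces the model and the fractional perimeter. In Sec. III we state Eq. (2) precisely, derive it from a bound valid on any connected graph, and discuss its consequences. Section IV gives the scaling function for disjoint subgraphs, and Sec. V deals with multipartite information. We conclude in Sec. VI. The general bound is proved in App. A, and the binomial estimates in App. B.

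## II. Model and definitions

### A. Hamming graph and ground state

The vertices of $H(d,q)$ are the elements of $\mathbb Z_q^d$, and two of them are adjacent if they differ in exactly one entry. Let $K(x)$ be the number of zero entries of $x$, and $|x|=d-K(x)$ its weight. The plane wave

$$
\chi_\xi(x)=q^{-d/2}e^{2\pi i\,\xi\cdot x/q},\qquad \xi\in\mathbb Z_q^d,
$$

is an eigenvector of the adjacency matrix with eigenvalue $\omega_k=kq-d$, where $k=K(\xi)$.

We consider the state in which the modes with $K(\xi)\leqslant k_0$ are filled. This is the form of the ground state for both the nearest-neighbor and the long-range model of Ref. [9]. Its correlation matrix is the projector $P$ on the filled modes.

### B. Filling fraction

Let $B_m$ be a binomial variable with $m$ trials and success probability $1/q$. We set $\sigma_m^2=m(q-1)/q^2$ and $z_m(k)=(k-m/q)/\sigma_m$. The filling fraction is $\nu=\Pr(B_d\leqslant k_0)$, and we assume

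$$
\varepsilon\leqslant\nu\leqslant1-\varepsilon \tag{3}
$$

for a fixed $\varepsilon>0$. This includes the choice $k_0=\lfloor d/q\rfloor$ of Ref. [9]. By Chebyshev's inequality, $z\equiv z_d(k_0)$ satisfies $|z|\leqslant\varepsilon^{-1/2}$.

We write $X\lesssim Y$ if $X\leqslant cY$ with $c$ depending only on $q$ and $\varepsilon$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. With $\Phi$ the standard normal distribution function, we have for $m\geqslant1$

$$
\Pr(B_m=k)\lesssim m^{-1/2}e^{-c\,z_m(k)^2},\tag{4}
$$

$$
\big|\Pr(B_m\leqslant k)-\Phi(z_m(k))\big|\lesssim m^{-1/2}\big(1+|z_m(k)|\big)^{-3}.\tag{5}
$$

The first bound, in which $c>0$, follows from Stirling's formula. The second is the nonuniform Berry–Esseen inequality and holds for all real $k$ [12]. We also use the local limit theorem: for large $m$ and bounded $z_m(k)$, one has $\Pr(B_m=k)\asymp m^{-1/2}$.

### C. Entanglement entropy and number variance

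Let $\pi_{\mathcal A}$ be the projector on $\mathcal A$, and $C_{\mathcal A}=\pi_{\mathcal A}P\pi_{\mathcal A}$ the chopped correlation matrix. The entropy [13] and the variance of the particle number in $\mathcal A$ are

$$
S(\mathcal A)=\operatorname{Tr}s(C_{\mathcal A}),\qquad \operatorname{Var}(\mathcal A)=\operatorname{Tr}C_{\mathcal A}(1-C_{\mathcal A}),
$$

where $s(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$.

We work with the matrix $\Gamma=(1-P)\pi_{\mathcal A}P$. Since $\Gamma^\dagger\Gamma=P\pi_{\mathcal A}P-(P\pi_{\mathcal A}P)^2$, its nonzero singular values are $\sqrt{\lambda(1-\lambda)}$, where $\lambda$ runs over the eigenvalues of $C_{\mathcal A}$ in $(0,1)$. There is an absolute constant $c$ such that $4\log2\,\lambda(1-\lambda)\leqslant s(\lambda)\leqslant c[\lambda(1-\lambda)]^{3/4}$. In terms of the Schatten norms $\|X\|_p^p=\operatorname{Tr}|X|^p$, this gives

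$$
\operatorname{Var}(\mathcal A)=\|\Gamma\|_2^2,\qquad 4\log2\,\|\Gamma\|_2^2\leqslant S(\mathcal A)\leqslant c\,\|\Gamma\|_{3/2}^{3/2}.\tag{6}
$$

### D. Fractional perimeter

The number of boundary edges is $|\partial\mathcal A|=\langle f|\Delta|f\rangle$. By analogy with the fractional perimeters of Euclidean sets [14], we define

$$
\operatorname{Per}(\mathcal A)=\langle f|\Delta^{1/2}|f\rangle=\frac1{2\sqrt\pi}\int_0^\infty\langle f|1-e^{-t\Delta}|f\rangle\,\frac{dt}{t^{3/2}}.\tag{7}
$$

On the Hamming graph, $\Delta\chi_\eta=q|\eta|\chi_\eta$. The weights $W_\ell=\sum_{|\eta|=\ell}|\langle\chi_\eta|f\rangle|^2$ therefore satisfy

$$
|\mathcal A|=\sum_{\ell=0}^dW_\ell,\qquad \operatorname{Per}(\mathcal A)=\sum_{\ell=0}^d\sqrt{q\ell}\,W_\ell,\qquad|\partial\mathcal A|=\sum_{\ell=0}^dq\ell\,W_\ell .\tag{8}
$$

## III. Entanglement entropy of arbitrary subsystems

Our main result is the following. *For each $q\geqslant2$ and $\varepsilon>0$ there are constants $c_1,c_2>0$ such that, for all $d\geqslant1$, all $k_0$ satisfying Eq. (3), and all $\mathcal A\subseteq\mathbb Z_q^d$,*

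$$
\boxed{\;c_1\frac{\operatorname{Per}(\mathcal A)}{\sqrt d}\leqslant4\log2\,\operatorname{Var}(\mathcal A)\leqslant S(\mathcal A)\leqslant c_2\frac{\operatorname{Per}(\mathcal A)}{\sqrt d}\;}\tag{9}
$$

*The last inequality holds at every filling, and $c_2$ depends only on $q$.*

In particular, the ratio of entropy to variance is bounded uniformly in $d$ and $\mathcal A$. This bound has to depend on $\varepsilon$ and $q$. Indeed, the ratio is $s(\nu)/[\nu(1-\nu)]$ for a single vertex, and $q^2s(1/q)/(q-1)$ for a subgraph $H(d-1,q)$.

We obtain the upper bound in Secs. III A and III B, and the lower bound in Sec. III C.

### A. Upper bound on a general graph

Let $h$ be any Hermitian one-body Hamiltonian on a finite set of at least two vertices. Distinct vertices $x,y$ are neighbors if $h_{xy}\neq0$, and we assume that the resulting graph is connected. We define $\operatorname{Per}$ by Eq. (7), with

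$$
(\Delta g)(x)=\sum_y|h_{xy}|^2\big(g(x)-g(y)\big).
$$

Let $\lambda_1$ be the smallest positive eigenvalue of $\Delta$. For a Fermi energy $\mu$, let $P$ be the spectral projector on $h\leqslant\mu$, and $Q_w$ the one on $|h-\mu|\leqslant w$.

We call a vector *local* if it is supported on the neighbors of one vertex. Let $\rho_\mu$ be the smallest number such that

$$
\|Q_wu\|^2\leqslant\rho_\mu\,w\,\|u\|^2\qquad\text{for all local }u\text{ and all }w\geqslant\sqrt{\lambda_1}.\tag{10}
$$

Thus $\rho_\mu$ measures the local density of states around the Fermi energy.

*For each $1<p<2$ there is a constant $c_p$, depending only on $p$, such that for all $h$, $\mu$ and $\mathcal A$,*

$$
\|\Gamma\|_p^p\leqslant c_p\,\rho_\mu\operatorname{Per}(\mathcal A).\tag{11}
$$

The proof is given in App. A. Together with Eq. (6), it yields

$$
S(\mathcal A)\leqslant c\,\rho_\mu\operatorname{Per}(\mathcal A)\tag{12}
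$$

with an absolute constant $c$. The essential point for our purpose is that $c$ does not depend on the degree of the graph.

### B. Local density of states

Let $h$ be the adjacency matrix of a distance-regular graph of degree $D$, in which adjacent vertices have $a_1$ common neighbors. Let $E$ be the projector on an eigenvalue $\omega$, and $b$ the fraction of all states with that eigenvalue. The entries of $E$ at distances $0,1,2$ have the form $b,\,b\kappa_1,\,b\kappa_2$. The relation $hE=\omega E$ gives

$$
D\kappa_1=\omega,\qquad 1+a_1\kappa_1+(D-1-a_1)\kappa_2=\omega\kappa_1 .
$$

The restriction of $E$ to the neighbors of a vertex has absolute row sums $b\,[1+a_1|\kappa_1|+(D-1-a_1)|\kappa_2|]$, and these bound its norm. Hence, for a local unit vector $u$,

$$
\|Eu\|^2\leqslant b\Big(2+\frac{2a_1|\omega|}{D}+\frac{\omega^2}{D}\Big).\tag{13}
$$

For $H(d,q)$ we have $D=d(q-1)$, $a_1=q-2$, $b=\Pr(B_d=k)$ and $\omega_k^2/D=z_d(k)^2$. By Eq. (4), the right-hand side of Eq. (13) is $\lesssim d^{-1/2}$ for every $k$. Moreover $\lambda_1=q$, and a window of half-width $w\geqslant\sqrt q$ contains at most $2w$ levels. Therefore $\rho_\mu\lesssim d^{-1/2}$ for every $\mu$, which proves the upper bound in Eq. (9).

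The same method applies to the Johnson graph $J(2m,m)$, for which $D=m^2$, $a_1=2m-2$ and $\lambda_1=2m$. Its eigenvalues are $\omega_i=i^2+i-m$ with $0\leqslant i\leqslant m$, and

$$
b_i=\frac{2i+1}{m+i+1}\binom{2m}{m-i}\Big/\binom{2m}{m}\leqslant\frac{2i+1}{m}\,e^{-i^2/2m}.
$$

The right-hand side of Eq. (13) is then at most a constant times $(i+1)m^{-1}e^{-i^2/4m}$. This is both $O\big((\omega_{i+1}-\omega_i)/m\big)$ and $O(m^{-1/2})$. We use the second estimate for the highest level in a window and the first for the others, and find $\rho_\mu=O(1/m)$. Since $\Delta^{1/2}\leqslant\Delta/\sqrt{\lambda_1}$, every subsystem of $J(2m,m)$ satisfies

$$
S(\mathcal A)\leqslant c\,\operatorname{Per}(\mathcal A)/m\leqslant c\,|\partial\mathcal A|\,m^{-3/2}\tag{14}
$$

at every Fermi energy, with an absolute constant $c$.

### C. Lower bound

We return to $H(d,q)$. In the plane-wave basis, $|\langle\chi_{\xi+\eta}|\pi_{\mathcal A}|\chi_\xi\rangle|^2=q^{-d}|\langle\chi_\eta|f\rangle|^2$. Summing over filled $\xi$ and empty $\xi+\eta$, we obtain

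$$
\operatorname{Var}(\mathcal A)=\sum_{\ell=0}^d\varphi_\ell W_\ell,\qquad\varphi_\ell=\Pr\big[K(\xi)\leqslant k_0<K(\xi+\eta)\big].\tag{15}
$$

Here $\xi$ is uniformly random, and $\eta$ is any vector of weight $\ell$. The probability $\varphi_\ell$ is a variant of the noise sensitivity of the majority function [15]. We show in App. B 1 that

$$
\varphi_\ell\asymp\sqrt{\ell/d},\qquad0\leqslant\ell\leqslant d.\tag{16}
$$

Equations (6), (8), (15) and (16) complete the proof of Eq. (9).

The estimate (2) also holds for the Rényi entropy of any order $\alpha>1/2$, with constants that depend on $\alpha$. Indeed, up to such constants, the contribution of an eigenvalue $\lambda$ lies between $\lambda(1-\lambda)$ and $[\lambda(1-\lambda)]^{p/2}$ with $p=\min(2\alpha,3/2)$, so Eq. (11) applies.

### D. Suppression of the area law

The nonzero eigenvalues of $\Delta$ lie between $q$ and $qd$. Equations (8) and (9) thus imply, for every subsystem,

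$$
\frac{|\partial\mathcal A|}{d}\lesssim S(\mathcal A)\lesssim\frac{|\partial\mathcal A|}{\sqrt d}.\tag{17}
$$

The left inequality can also be obtained from the nearest-neighbor bound of Ref. [11]. The right one shows that the entropy per boundary edge vanishes at large $d$, uniformly over all shapes. For regions with $\log|\partial\mathcal A|\asymp d$, the exponent $a$ of Ref. [9] is confined to $[1/2,1]$.

Every exponent in this interval occurs. For a subgraph $H(d-r,q)$, the ratios $W_\ell/|\mathcal A|$ form a binomial law with $r$ trials and success probability $1-1/q$. Hence $S\asymp|\mathcal A|\sqrt{r/d}\asymp|\partial\mathcal A|/\sqrt{rd}$, and it suffices to take $r=\lceil d^{2a-1}/2\rceil$.

### E. Minimal entropy at fixed volume

For every integer $1\leqslant V\leqslant q^d/2$, we find

$$
\min_{|\mathcal A|=V}S(\mathcal A)\asymp V\sqrt{\frac{\log(q^d/V)}{d}}.\tag{18}
$$

Up to a constant factor, Hamming subgraphs are thus the least entangled regions of their volume.

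For the lower bound we apply the standard small-set expansion argument to $\operatorname{Per}$. Let $v=V/q^d$, and let $g$ be the projection of $f$ on the plane waves of weight at most $m$. The hypercontractive inequality for uniform averages on $\mathbb Z_q^d$ states that $(\mathbb E g^4)^{1/4}\leqslant(9q)^{m/4}(\mathbb E g^2)^{1/2}$ [15, Ch. 10]. Since $\mathbb Eg^2=\mathbb Efg\leqslant v^{3/4}(\mathbb Eg^4)^{1/4}$, we get

$$
\sum_{\ell\leqslant m}W_\ell\leqslant V\sqrt{v\,(9q)^m}.
$$

For $m=\lfloor\log(1/v)/(2\log9q)\rfloor$, the right-hand side is at most $2^{-1/4}V$. The remaining weight lies at $\ell\geqslant m+1$, so $\operatorname{Per}(\mathcal A)\gtrsim V\sqrt{\log(1/v)}$.

For the upper bound, take the first $V$ vertices in lexicographic order, and let $q^j\leqslant V<q^{j+1}$. This set is a disjoint union of subgraphs $H(i,q)$, with at most $q-1$ of them for each $i\leqslant j$. Hence $|\partial\mathcal A|\lesssim\sum_{i\leqslant j}(d-i)q^i\lesssim V\log(1/v)$. We conclude with the Cauchy–Schwarz inequality $\operatorname{Per}(\mathcal A)\leqslant\sqrt{V|\partial\mathcal A|}$.

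### F. Balls

Let $d\geqslant2$ and $\mathcal A=\{x:K(x)\leqslant k_0\}$, whose complement is a ball around the origin. The kernel $e^{-t\Delta}$ shifts a vertex by a random vector, whose weight $N_t$ is binomial with $d$ trials and success probability $(1-1/q)(1-e^{-qt})$. Since $\mathcal A$ has the same shape as the Fermi sea, Eq. (16) gives

$$
\langle f|1-e^{-t\Delta}|f\rangle=q^d\,\mathbb E\,\varphi_{N_t}\asymp q^d\sqrt t,\qquad 1/d\leqslant t\leqslant1.\tag{19}
$$

Here we used $\mathbb EN_t\asymp dt$, $\mathbb EN_t^2\asymp(dt)^2$, and $(\mathbb EN_t)^{3/2}(\mathbb EN_t^2)^{-1/2}\leqslant\mathbb E\sqrt{N_t}\leqslant(\mathbb EN_t)^{1/2}$.

Inserting Eq. (19) in Eq. (7) bounds $\operatorname{Per}(\mathcal A)$ from below. Taking $t=1/m$ in Eq. (19) gives $\sum_{\ell\geqslant m}W_\ell\lesssim q^dm^{-1/2}$, which we sum over dyadic ranges of $\ell$. The two results are

$$
\sum_{\ell\leqslant d}\sqrt\ell\,W_\ell\gtrsim q^d\log d,\qquad\sum_{\ell\leqslant m}\sqrt\ell\,W_\ell\lesssim q^d\log(2m).\tag{20}
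$$

The fractional perimeter does not depend on the Fermi level. The same calculation therefore applies to every ball that contains a fraction between $\varepsilon$ and $1-\varepsilon$ of the vertices, and gives

$$
S(\text{ball})\asymp q^d\,\frac{\log d}{\sqrt d}.\tag{21}
$$

For this particular shape, the upper bound also follows from Ref. [11]. Such a ball has of order $q^d/\sqrt d$ vertices on its surface, so the entropy per surface vertex grows as $\log d$.

## IV. Entanglement entropy of disjoint subgraphs

For the regions of Ref. [9], we can also determine the constants. Let $1\leqslant r\leqslant d$ and $n\leqslant q$. Let $\mathcal A_j$, for $j=1,\dots,n$, consist of the vertices whose first $r$ entries all equal $j-1$. The union of these sets has volume $V_{\mathcal A}=nq^{d-r}$.

The spectrum found in Sec. III A of Ref. [9] gives

$$
S\Big(\bigcup_{j=1}^n\mathcal A_j\Big)=q^{d-r}\,\mathbb E\Big[s\big(F_m+(n-1)e_m\big)+(n-1)\,s(F_m-e_m)\Big],\tag{22}
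$$

where the average is over $m=k_0-B_{d-r}$. Here $F_m=\Pr(B_r\leqslant m)$, while $e_m=(-1)^{r-m}q^{-r}\binom{r-1}{m}$ for $0\leqslant m<r$ and $e_m=0$ otherwise.

### A. Scaling function

With $Z$ a standard normal variable, define

$$
G_z(\tau)=\mathbb E\,s\Big(\Phi\Big(\frac{z-\sqrt{1-\tau}\,Z}{\sqrt\tau}\Big)\Big),\qquad0<\tau\leqslant1 .
$$

We prove in App. B 2 that, for all $1\leqslant r\leqslant d$,

$$
\Big|\frac1{V_{\mathcal A}}S\Big(\bigcup_{j=1}^n\mathcal A_j\Big)-G_z(r/d)\Big|\lesssim\frac{\log(2r)}{\sqrt d}.\tag{23}
$$

For bounded $z$, the argument of $\Phi$ lies in a fixed bounded interval with probability $\gtrsim\sqrt\tau$, so $G_z(\tau)\gtrsim\sqrt\tau$. The relative error in Eq. (23) is therefore $O(r^{-1/2}\log2r)$, whatever the ratio $r/d$. The function $G_z$ depends on neither $n$ nor $q$.

### B. Values of the fitted constants

For $k_0=d/q$ we have $z=0$, and for $\tau<1$,

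$$
G_0(\tau)=\sqrt{\frac{\tau}{2\pi(1-\tau)}}\int_{-\infty}^\infty s(\Phi(t))\,e^{-\tau t^2/[2(1-\tau)]}\,dt .
$$

The function $s(\Phi(t))$ has Gaussian tails, so we may expand under the integral. This gives $G_0(\tau)=\sqrt\tau\,[\beta-\gamma\tau+O(\tau^2)]$, with

$$
\beta=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty s(\Phi(t))\,dt,\qquad\gamma=\frac1{2\sqrt{2\pi}}\int_{-\infty}^\infty(t^2-1)\,s(\Phi(t))\,dt .\tag{24}
$$

This proves the large-$r$ scaling form conjectured in Sec. III D of Ref. [9]. Evaluated by hand from a table of $\Phi$, the integrals give $\beta\approx0.721$ and $\gamma\approx0.027$, close to the fitted values $0.7203$ and $0.0278$. Equation (23) also proves the conjecture $S\sim\tilde\beta V_{\mathcal A}$ for $r=(1-\delta)d$, made in Sec. III E of that work, and identifies $\tilde\beta=G_0(1-\delta)$.

## V. Multipartite information

### A. Exponential decay for subgraphs

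For the subgraphs of Sec. IV, let $T_n=nS(\mathcal A_1)-S(\bigcup_{j\leqslant n}\mathcal A_j)$, so that $I_2=T_2$ and $I_3=3T_2-T_3$. We show in App. B 3 that

$$
0\leqslant T_n\lesssim\frac{q^{d-r}}{\sqrt{d-r+1}}\,(q-1)^{-r}.\tag{25}
$$

For $q\geqslant3$, this establishes the exponential decay of $I_2$ and $I_3$ that was seen numerically in Ref. [9].

The rate is exact for the mutual information. At fixed $r$ and $k_0=\lfloor d/q\rfloor$, one has $I_2\sim q^{d-r}d^{-1/2}g_2(q,r)$ as $d\to\infty$ [9]. For $q\geqslant3$ we find

$$
g_2(q,r)\sim\frac{q-2}{\sqrt{2\pi(q-1)}}\,(q-1)^{-r},\qquad r\to\infty .\tag{26}
$$

### B. Large mutual information at large distance

The decay in Eq. (25) depends on the shape of the regions. Consider instead

$$
\mathcal A_1=\{x:K(x)\leqslant k_0\},\qquad\mathcal A_2=\{x:K(x)\geqslant k_0+r\},
$$

which are also at distance $r$. There is $\kappa=\kappa(q,\varepsilon)>0$ such that, for large $d$,

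$$
I_2(\mathcal A_1:\mathcal A_2)\gtrsim q^d\frac{\log d}{\sqrt d}\asymp S(\mathcal A_1)\qquad\text{for all }1\leqslant r\leqslant d^\kappa .\tag{27}
$$

To prove this, note that $s(\lambda)+2\lambda^2$ is concave. Its trace on $C_{\mathcal A_1\cup\mathcal A_2}$ can therefore only increase when the off-diagonal blocks are removed. This gives $I_2\geqslant4\sum_{x\in\mathcal A_1,\,y\in\mathcal A_2}|P_{xy}|^2$.

Let $f$ and $W_\ell$ refer to $\mathcal A_1$. Then $P_{xy}=q^{-d/2}\langle\chi_{y-x}|f\rangle$, and hence

$$
I_2\geqslant4\sum_\ell W_\ell\,\Pr\big[K(x)\leqslant k_0,\ K(x+\eta)\geqslant k_0+r\big],
$$

with $x$ uniform and $|\eta|=\ell$. By Eq. (4), the probability is at least $\varphi_\ell-O(r/\sqrt d)$. By Eq. (16), it is $\gtrsim\sqrt{\ell/d}$ for $\ell>cr^2$, if the constant $c$ is large enough. Finally, Eq. (20) shows that $\sum_{\ell>cr^2}\sqrt\ell\,W_\ell\gtrsim q^d\log d$ when $r\leqslant d^\kappa$, with $\kappa$ small and $d$ large. This proves Eq. (27).

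## VI. Conclusion

We have shown that one geometric quantity, the fractional perimeter, fixes the order of the entanglement entropy of every region of a Hamming graph, see Eq. (9). The factor $d^{-1/2}$ that suppresses the area law is the density of states at the Fermi level. From this result we obtained the full range of area-law exponents, the minimal entropy at each volume, and the entropy of large balls. For disjoint subgraphs, we proved the scaling laws conjectured in Ref. [9]. We also found that the rapid decay of their mutual information does not extend to general regions.

The upper bound (12) applies to any connected graph. In particular, the entropy per boundary edge also vanishes uniformly on the Johnson graphs $J(2m,m)$, which gives another instance of the behavior sought in Ref. [9].

Several questions remain open. We have not determined the optimal constants in Eq. (9), nor a matching lower bound for Johnson graphs. Our proof requires $p>1$, so it does not cover Rényi entropies of order $\alpha\leqslant1/2$. It would also be interesting to know how much of the mutual information in Eq. (27) is due to entanglement.

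## Appendix A: Proof of the general upper bound

We prove Eq. (11). The strategy is modeled on Peller's description of Schatten-class Hankel operators by Besov norms [16]. We cut $\Gamma$ into dyadic energy shells, and in each shell we approximate $f$ by a smoother function.

In this appendix, the constants implied by $\lesssim$ depend only on $p\in(1,2)$, and $\rho=\rho_\mu$. For a function $g$ on the vertices, $\|g\|_p$ is its $\ell^p$ norm and $\hat g$ is the diagonal matrix with entries $g(x)$. Thus $\pi_{\mathcal A}=\hat f$.

### 1. Matrices with local columns

Let $Q=Q_w$ with $w\geqslant\sqrt{\lambda_1}$. Let $Y$ be a matrix whose columns $Y|x\rangle$ are local vectors, with norms $a(x)$. We claim that

$$
\|QYQ\|_p\leqslant(\rho w)^{1/p}\|a\|_p .\tag{A1}
$$

Write $Y=Y'M$, where $M$ is diagonal with entries $a(x)^{1-p/2}$, and the columns of $Y'$ are local with norms $a(x)^{p/2}$. Equation (10) gives $\|QY'\|_2^2\leqslant\rho w\|a\|_p^p$.

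Let $t=2p/(2-p)>2$. Each basis vector $|x\rangle$ is local, because $x$ has a neighbor. Jensen's inequality, applied in an eigenbasis of $QM^2Q$ on the range of $Q$, then gives

$$
\|MQ\|_t^t=\operatorname{Tr}(QM^2Q)^{t/2}\leqslant\operatorname{Tr}QM^t=\sum_xa(x)^p\langle x|Q|x\rangle\leqslant\rho w\|a\|_p^p .
$$

Since $1/p=1/2+1/t$, Hölder's inequality for Schatten norms yields Eq. (A1). In particular,

$$
\|Q\hat gQ\|_p\leqslant(\rho w)^{1/p}\|g\|_p .\tag{A2}
$$

### 2. Commutators

Let $u$ be a strictly positive function, and set $Y_{yx}=h_{yx}\,(u(x)-u(y))_+$, where $(\cdot)_+$ is the positive part. Then $[h,\hat u]=Y-Y^\dagger$. The columns of $Y$ are local, with

$$
a(x)^2=\sum_y|h_{xy}|^2\big(u(x)-u(y)\big)_+^2 .
$$

We bound $\|a\|_p$ by an argument that goes back to Stein [17] and was adapted to graphs by Dungey [18]. If $u(x)\geqslant u(y)$, concavity gives

$$
(p-1)\,u(x)^{p-2}\big(u(x)-u(y)\big)\leqslant u(x)^{p-1}-u(y)^{p-1}.
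$$

We multiply by $|h_{xy}|^2(u(x)-u(y))$ and sum over the edges, to obtain

$$
(p-1)\sum_xu(x)^{p-2}a(x)^2\leqslant\sum_xu(x)^{p-1}(\Delta u)(x)\leqslant\|u\|_p^{p-1}\|\Delta u\|_p .
$$

Hölder's inequality also gives $\|a\|_p^2\leqslant\|u\|_p^{2-p}\sum_xu(x)^{p-2}a(x)^2$. Therefore

$$
\|a\|_p^2\leqslant\frac{\|u\|_p\|\Delta u\|_p}{p-1}.\tag{A3}
$$

For $v>0$, define the smoothing operator

$$
R_v=\frac{v^2}{v^2+\Delta}=v^2\int_0^\infty e^{-v^2t}e^{-t\Delta}\,dt .
$$

It is a doubly stochastic matrix with positive entries, and $\Delta R_v=v^2(1-R_v)$. For a nonzero $g\geqslant0$, the function $u=R_vg$ is thus strictly positive, with $\|u\|_p\leqslant\|g\|_p$ and $\|\Delta u\|_p\leqslant2v^2\|g\|_p$. Equations (A1) and (A3) now give

$$
\big\|Q\,[h,\widehat{R_vg}]\,Q\big\|_p\lesssim(\rho w)^{1/p}\,v\,\|g\|_p .\tag{A4}
$$

This extends to every real $g$, by splitting it into positive and negative parts.

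### 3. Smoothing the indicator function

For $j\in\mathbb Z$, let $w_j=2^j\sqrt{\lambda_1}$, $u_j=R_{w_j}f$ and $g_j=f-u_j$. The function $g_j$ has zero sum and satisfies $|g_j|\leqslant1$. It is nonnegative on $\mathcal A$ and nonpositive elsewhere. Hence

$$
\|g_j\|_p^p\leqslant\|g_j\|_1=2\langle f|g_j\rangle=2\Big\langle f\Big|\frac{\Delta}{w_j^2+\Delta}\Big|f\Big\rangle .
$$

For $\lambda\geqslant0$ we have $\sum_jw_j\lambda/(w_j^2+\lambda)\leqslant\sum_j\min(w_j,\lambda/w_j)\leqslant4\sqrt\lambda$. It follows that

$$
\sum_{j\in\mathbb Z}w_j\|g_j\|_p^p\leqslant8\operatorname{Per}(\mathcal A).\tag{A5}
$$

The identity $R_{2v}-R_v=\frac34R_{2v}(1-R_v)$ gives $u_{i+1}-u_i=\frac34R_{w_{i+1}}g_i$. As $i\to-\infty$, $u_i$ tends to a constant function, whose diagonal matrix commutes with $h$. From now on we abbreviate $Q_{w_j}$ as $Q_j$, for $j\geqslant0$. Summing Eq. (A4) over $i<j$, we obtain

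$$
\big\|Q_j[h,\hat u_j]Q_j\big\|_p\lesssim(\rho w_j)^{1/p}\sum_{i<j}w_i\|g_i\|_p .\tag{A6}
$$

### 4. Summation over energy shells

Let $\Pi_0=Q_0$, and $\Pi_j=Q_j-Q_{j-1}$ for $j\geqslant1$. These projectors are mutually orthogonal and sum to the identity, so

$$
\Gamma=\sum_{j\geqslant0}\Pi_j\Gamma Q_j+\sum_{j\geqslant1}Q_{j-1}\Gamma\Pi_j .
$$

Since $t\mapsto t^{p/2}$ is concave, any matrix $X$ satisfies $\|X\|_p^p\leqslant\sum_j\operatorname{Tr}(\Pi_jXX^\dagger\Pi_j)^{p/2}=\sum_j\|\Pi_jX\|_p^p$. We apply this to the first sum and to the adjoint of the second, and get

$$
\|\Gamma\|_p^p\lesssim\|Q_0\Gamma Q_0\|_p^p+\sum_{j\geqslant1}\Big(\|\Pi_j\Gamma Q_j\|_p^p+\|Q_{j-1}\Gamma\Pi_j\|_p^p\Big).\tag{A7}
$$

Consider the first term. Subtracting the mean value $\bar f$ from $f$ does not change $\Gamma$, and $P$ commutes with $Q_0$. By Eq. (A2) and $w_0=\sqrt{\lambda_1}$,

$$
\|Q_0\Gamma Q_0\|_p^p\leqslant\rho w_0\|f-\bar f\|_1=2\rho w_0\|f-\bar f\|_2^2\leqslant2\rho\operatorname{Per}(\mathcal A).\tag{A8}
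$$

Each of the two blocks with index $j\geqslant1$ has the form $E_+\hat fE_-$, where $E_\pm\leqslant Q_j$ are spectral projectors of $h$. The energies in $E_+$ exceed those in $E_-$ by at least $w_{j-1}=w_j/2$. For any matrix $X$, we therefore have

$$
E_+XE_-=\int_0^\infty e^{-th}E_+[h,X]E_-e^{th}\,dt,\qquad\|E_+XE_-\|_p\leqslant\frac2{w_j}\big\|Q_j[h,X]Q_j\big\|_p .
$$

We write $f=g_j+u_j$. We use Eq. (A2) for $g_j$, and the last inequality together with Eq. (A6) for $u_j$. The result is

$$
\|E_+\hat fE_-\|_p\lesssim(\rho w_j)^{1/p}\sum_{i\leqslant j}2^{i-j}\|g_i\|_p=\rho^{1/p}\sum_{i\leqslant j}2^{-(j-i)(1-1/p)}\,w_i^{1/p}\|g_i\|_p .
$$

Because $p>1$, the right-hand side is a convolution with a summable sequence. By Young's inequality, the sum over $j$ in Eq. (A7) is thus $\lesssim\rho\sum_iw_i\|g_i\|_p^p$. Equations (A5) and (A8) complete the proof of Eq. (11).

## Appendix B: Binomial estimates

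### 1. Proof of Eq. (16)

The case $\ell=0$ is trivial. For $\ell\geqslant1$, write $K(\xi)=B+U$ and $K(\xi+\eta)=B+U'$, where $B$ counts the zeros outside the support of $\eta$. The variable $B$ is distributed as $B_{d-\ell}$ and is independent of $(U,U')$. Both $U$ and $U'$ are distributed as $B_\ell$. We have

$$
\varphi_\ell=\Pr\big(k_0-U'<B\leqslant k_0-U\big),
$$

and this interval contains $(U'-U)_+$ integers.

The difference $U'-U$ is a sum of $\ell$ independent symmetric variables, with values in $\{0,\pm1\}$ and variance $2/q$. Its second moment is $2\ell/q$ and its fourth moment is $\lesssim\ell^2$. Hölder's inequality then gives $\mathbb E(U'-U)_+\asymp\sqrt\ell$. The upper bound in Eq. (16) follows from Eq. (4) if $\ell\leqslant d/2$, and from $\varphi_\ell\leqslant1$ otherwise.

For the lower bound, first let $\ell\leqslant d/2$ with $d$ large. By the Chebyshev and Cauchy–Schwarz inequalities, the event that $U$ or $U'$ differs from $\ell/q$ by more than $R\sqrt\ell$ contributes at most $\sqrt\ell/R$ to $\mathbb E(U'-U)_+$. We fix $R=R(q)$ so that this is less than half of the total. Outside that event, all integers in the interval lie within $O(\sqrt d)$ of the mean of $B$. Each has probability $\gtrsim d^{-1/2}$ by the local limit theorem, so $\varphi_\ell\gtrsim\sqrt{\ell/d}$.

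Next, suppose that $\varphi_\ell\to0$ along a sequence with $d\to\infty$ and $\ell>d/2$. Passing to a subsequence, we may assume $\ell/d\to\theta\geqslant1/2$ and $z\to z_*$. The standardized pair $(K(\xi),K(\xi+\eta))$ converges in law to a Gaussian pair $(Z,Z')$ with correlation $1-\theta q/(q-1)<1$. Then $\liminf\varphi_\ell\geqslant\Pr(Z<z_*<Z')>0$, which is a contradiction.

Only finitely many triples $(d,k_0,\ell)$ remain, and for these it suffices to show that $\varphi_\ell>0$. Equation (3) implies $0\leqslant k_0<d$. Choose $\xi$ so that $\xi+\eta$ vanishes on the support of $\eta$ and on exactly $(k_0+1-\ell)_+$ other entries. Then $K(\xi)\leqslant k_0<K(\xi+\eta)$, as required.

### 2. Proof of Eq. (23)

We have $|e_m|\leqslant\Pr(B_r=m)$. By Eqs. (4) and (5), both arguments of $s$ in Eq. (22) differ from $\Phi(z_r(m))$ by $\lesssim r^{-1/2}(1+|z_r(m)|)^{-3}$. Moreover, $|s(\lambda)-s(\lambda')|\leqslant s(\delta)\leqslant\delta\log(e/\delta)$ with $\delta=|\lambda-\lambda'|$. Replacing both arguments by $\Phi(z_r(m))$ therefore changes $S/V_{\mathcal A}$ by

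$$
\lesssim\frac{\log(2r)}{\sqrt r}\,\mathbb E\big(1+|z_r(m)|\big)^{-2}\lesssim\frac{\log(2r)}{\sqrt r}\min\Big(1,\sqrt{\frac r{d-r+1}}\Big)\lesssim\frac{\log(2r)}{\sqrt d}.
$$

In the middle step, we used that each value of $m$ has probability $\lesssim(d-r+1)^{-1/2}$.

We are left with $\mathbb E\,\psi(B_{d-r})$, where $\psi(y)=s(\Phi(z_r(k_0-y)))$. Replacing $B_{d-r}$ by a Gaussian variable with the same mean and variance gives exactly $G_z(r/d)$. For $r=d$ there is nothing to replace.

For $r<d$, let $J$ be the difference of the two distribution functions, so that the error is at most $\int|\psi'J|\,dy$. Equation (5) gives $\|J\|_\infty\lesssim(d-r)^{-1/2}$ and $\|J\|_1\lesssim1$. We also have $\|\psi'\|_1=2\log2$ and $\|\psi'\|_\infty\lesssim r^{-1/2}$. The error is thus $\lesssim\min\big((d-r)^{-1/2},r^{-1/2}\big)\lesssim d^{-1/2}$, which proves Eq. (23).

### 3. Proof of Eqs. (25) and (26)

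The binary relative entropy $\mathcal D(\lambda\|F)=s(F)+s'(F)(\lambda-F)-s(\lambda)$ lies between $0$ and $(\lambda-F)^2/[F(1-F)]$. By Eq. (22), $T_n=q^{d-r}\,\mathbb E\,t_m^{(n)}$, where $t_m^{(n)}$ vanishes unless $0\leqslant m<r$. In that range,

$$
t^{(n)}_m=\mathcal D\big(F_m+(n-1)e_m\,\|\,F_m\big)+(n-1)\,\mathcal D(F_m-e_m\|F_m)\leqslant\frac{n(n-1)\,e_m^2}{F_m(1-F_m)} .
$$

Let $p_m=\Pr(B_r=m)$ and $p_m^*=p_{r-m}$. We have $F_m\geqslant p_m$ and $1-F_m\geqslant p_{m+1}$. Moreover, $\binom{r-1}m\leqslant\min\{\binom rm,\binom r{m+1}\}$ and

$$
q^{-2r}\binom rm^2\Big/p_m=(q-1)^{-r}p_m^* .
$$

Using $1/[F(1-F)]=1/F+1/(1-F)$, we deduce

$$
0\leqslant t_m^{(n)}\leqslant n(n-1)\,(q-1)^{-r}\big(p_m^*+p_{m+1}^*\big).\tag{B1}
$$

The $p_m^*$ sum to one, and each value of $m$ has probability $\lesssim(d-r+1)^{-1/2}$. This proves Eq. (25).

Now let $q\geqslant3$. The coefficient of Ref. [9] is $g_2(q,r)=q\,[2\pi(q-1)]^{-1/2}\sum_mt_m^{(2)}$. By Eq. (B1), the terms with $|m-r(q-1)/q|>r^{2/3}$ contribute $o((q-1)^{-r})$.

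The following estimates are uniform over the remaining values of $m$. The ratio $p_{i+1}/p_i=(r-i)/[(i+1)(q-1)]$ decreases with $i$, and tends to $(q-1)^{-2}$ when $i-m$ is fixed. Hence

$$
F_m\to1,\qquad1-F_m\sim\frac{p_{m+1}}{1-(q-1)^{-2}},\qquad\frac{|e_m|}{1-F_m}\leqslant(q-1)^{m+1-r}\to0 .
$$

We may therefore expand $s$ to second order around $F_m$. With $|e_m|=q^{-r}\binom r{m+1}(m+1)/r$, this gives

$$
t_m^{(2)}\sim\frac{e_m^2}{1-F_m}\sim\Big(1-\frac1{(q-1)^2}\Big)\Big(\frac{q-1}q\Big)^2\frac{p_{m+1}^*}{(q-1)^r}=\frac{q-2}{q}\,\frac{p_{m+1}^*}{(q-1)^r}.
$$

Summing over $m$ yields Eq. (26).
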